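\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\PSL{\operatorname{PSL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Periodicity of free subgroup numbers via interpolation]
{Periodicity of free subgroup numbers via polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and M\"uller determined the prime powers modulo which the
free subgroup numbers of a finitely generated virtually free group are
ultimately periodic. We give a short proof of their theorem, in which
one interpolation argument deals with all primes at once.
\end{abstract}

\maketitle

\section{Introduction}
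\label{Sec:Intro}

\noindent Let $\Gamma$ be a finitely generated virtually free group, and
let $m_\Gamma$ be the smallest positive integer divisible by the order of
every finite subgroup of $\Gamma$. We write $f_\lambda(\Gamma)$ for the
number of free subgroups having index $\lambda m_\Gamma$, and
$F_\Gamma(z)=\sum_{\lambda\ge0}f_{\lambda+1}(\Gamma)z^\lambda$ for the
generating function of these numbers. In \cite{KMPeriod}, Krattenthaler
and M\"uller find all pairs $(\Gamma,p^\alpha)$, with $p$ a prime, for
which $F_\Gamma(z)$ is rational modulo~$p^\alpha$. The remaining pairs
are the subject of their sequel \cite{KMNon}.

The proof in \cite{KMPeriod}, which is the only one known to us, has
three separate parts. For $p\nmid m_\Gamma$, it estimates the $p$-adic
valuation of a quotient of factorials, after normalising a graph of
groups for $\Gamma$ and classifying the groups of small rank. For
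$p\mid m_\Gamma$, it lifts a congruence of M\"uller and Schlage-Puchta
\cite{MuPu} from one power of $p$ to the next, using an integrality
result from the same paper. Non-rationality in the exceptional cases is
also quoted from \cite{MuPu}.

The aim of this note is to replace the first two parts by a single short
argument, and to prove the third directly. We insert a parameter $t$ into
$F_\Gamma(z)$ in such a way that the coefficients lie in $\Z[t]$, and
that the series becomes a rational function at certain integers
$t_0<t_1<\cdots$. A polynomial in $\Z[t]$ vanishing at
$t_0,\dots,t_{n-1}$ has constant term divisible by $t_0\cdots t_{n-1}$.
It follows that $F_\Gamma(z)$ is rational modulo this product
(Theorem~\ref{Thm:Product}), and it only remains to see which primes
divide the $t_j$. The argument involves no normalisation, no
classification of groups, no estimates for valuations, and no induction
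on $\alpha$. It uses no result of \cite{KMPeriod} or \cite{MuPu}.

Like the original proof, ours starts from M\"uller's enumeration of free
subgroups \cite{Mu}. The linear differential equation in the proof of
Lemma~\ref{Lem:Main} is, for $t=0$, a factorised form of
\cite[Prop.~5]{Mu}, and Part~(ii) of that lemma, read modulo a prime, is
the congruence of \cite{MuPu} mentioned above. The closest precedent for
Theorem~\ref{Thm:Product} is in \cite{KMRiccati}, where Krattenthaler and
M\"uller treat lifts of $\PSL_2(\Z)$ and of $C_2*C_4$ by computing
Pad\'e approximants whose error term is an explicit product. The idea of
proving periodicity through rationality modulo a growing product already
occurs, for continued fractions, in Flajolet's paper \cite{Flajolet}.
Interpolation allows us to carry out this idea for all $\Gamma$ without
knowing any approximant or continued fraction.

Section~\ref{Sec:Prelim} recalls the background, and
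Section~\ref{Sec:Results} states the results. The proof of the theorem of
Krattenthaler and M\"uller occupies
Sections~\ref{Sec:Lemma}--\ref{Sec:Main}. Section~\ref{Sec:Cor}, which is
not needed for that proof, recovers their description of the denominators
when $p\mid m_\Gamma$.

\section{Background on virtually free groups}
\label{Sec:Prelim}

\noindent Everything in this section is known. By \cite{KPS}, $\Gamma$ is
the fundamental group of a finite connected graph of finite groups. Let
$V$ be its set of vertices and $E$ its set of geometric edges, with
associated groups $\Gamma(v)$ and $\Gamma(e)$. Then $m=m_\Gamma$ is the
least common multiple of the orders $|\Gamma(v)|$, and $\Gamma$ has a
free subgroup of index $m$, whose rank is
\begin{equation}
\label{Eq:mu}
\mu=\mu(\Gamma)=1+\sum_{e\in E}\frac m{|\Gamma(e)|}
-\sum_{v\in V}\frac m{|\Gamma(v)|};
\end{equation}
cf.\ \cite[Chap.~II, \S2.6]{Serre}. Thus $\mu=0$ means that $\Gamma$ is
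finite, and $\mu=1$ that $\Gamma$ is virtually infinite-cyclic. For
$k\ge1$, put
\[
\zeta_k=\#\big\{e\in E: |\Gamma(e)|\text{ divides }k\big\}
-\#\big\{v\in V: |\Gamma(v)|\text{ divides }k\big\}.
\]
This number depends only on $\gcd(k,m)$. For a prime $p$, the
\emph{$p$-rank} of $\Gamma$ is
\begin{equation}
\label{Eq:mup}
\mu_p(\Gamma)=1+\sum_{p\mid\kappa\mid m}\varphi(m/\kappa)\,\zeta_\kappa ,
\end{equation}
where $\varphi$ denotes Euler's function.

M\"uller's formula \cite[Cor.~1 and Prop.~3]{Mu} states that
\begin{equation}
\label{Eq:Count}
F_\Gamma(z)=m\,\frac d{dz}\log\sum_{\lambda\ge0}g_\lambda z^\lambda,
\qquad
g_\lambda=\frac{\prod_{e\in E}c_\lambda(|\Gamma(e)|)}
{\prod_{v\in V}c_\lambda(|\Gamma(v)|)},
\end{equation}
where $c_\lambda(d)=(\lambda m/d)!\,d^{\lambda m/d}$ is the product of
the multiples of $d$ in $\{1,\dots,\lambda m\}$.

For completeness, we recall the count behind \eqref{Eq:Count}. Let
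$n=\lambda m$. A group of order $d\mid m$ has $n!/c_\lambda(d)$ free
actions on $\{1,\dots,n\}$, and any two of them are intertwined by
$c_\lambda(d)$ permutations. So there are $n!^{|V|}g_\lambda$ ways to
choose a free action of each vertex group and, for each edge $e$, a
permutation intertwining the two resulting actions of $\Gamma(e)$. Fix a
rooted spanning tree. Exactly one of the $n!^{|V|-1}$ ways of relabelling
the points at the non-root vertices makes all permutations along the tree
trivial. By the standard presentation of $\Gamma$, the number
$n!\,g_\lambda$ therefore counts the $\Gamma$-actions in which the vertex
groups act freely, that is, in which all point stabilisers are free
groups. Sorting these actions by the orbit of the point~$1$ gives
$m\lambda g_\lambda=\sum_{j=1}^{\lambda}f_j(\Gamma)g_{\lambda-j}$, which
is \eqref{Eq:Count}.

It is convenient to collect the numbers $\zeta_k$ in the expression
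\[
P(x)=(x+m)\prod_{k=1}^m(x+k)^{\zeta_k}.
\]
This is a polynomial (cf.\ \cite[Lemma~2]{Mu}). Indeed, root a spanning
tree at a vertex $v_0$, and send each vertex $v\ne v_0$ to the first edge
$e$ on its path to $v_0$. This map is injective, and $|\Gamma(e)|$ divides
$|\Gamma(v)|$. Hence $\zeta_k\ge-1$, and $\zeta_k\ge0$ if $|\Gamma(v_0)|$
does not divide $k$. For $k<m$, we can choose $v_0$ with the latter
property.

By \eqref{Eq:mu}, the degree of $P$ is $1+\zeta_1+\dots+\zeta_m=\mu$, so
that
\begin{equation}
\label{Eq:P}
P(x)=(x+k_1)\cdots(x+k_\mu),\qquad 1\le k_i\le m.
\end{equation}
Since $\varphi(m/\kappa)$ of the integers $k=1,\dots,m$ satisfy
$\gcd(k,m)=\kappa$, Definition~\eqref{Eq:mup} says that
\begin{equation}
\label{Eq:mupP}
\mu_p(\Gamma)=\#\{i: p\mid k_i\},\qquad\text{if } p\mid m.
\end{equation}
Finally, the description of $c_\lambda(d)$ as a product of multiples of
$d$ gives
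\begin{equation}
\label{Eq:g}
g_\lambda=\prod_{k=1}^{\lambda m}k^{\zeta_k}
=\frac{P(0)P(m)\cdots P((\lambda-1)m)}{m^\lambda\,\lambda!}.
\end{equation}

\section{The results}
\label{Sec:Results}

\noindent Congruences between power series are understood
coefficientwise. We call $F_\Gamma(z)$ \emph{rational modulo $q$} if
$B(z)F_\Gamma(z)\equiv A(z)\pmod q$ for some $A,B\in\Z[z]$ with $B(0)=1$.
As $\Z/q\Z$ is finite, this holds precisely when the sequence
$(f_\lambda(\Gamma))_{\lambda\ge1}$ is ultimately periodic modulo~$q$.
The theorem to be proved is \cite[Theorem~1]{KMPeriod}.

\begin{theorem}[Krattenthaler and M\"uller]
\label{Thm:Main}
For a finitely generated virtually free group $\Gamma$ and a prime $p$,
the following are equivalent:
\begin{enumerate}
\item[(i)] $F_\Gamma(z)$ is rational modulo $p^\alpha$ for all
$\alpha\ge1$;
\item[(ii)] $F_\Gamma(z)$ is rational modulo $p$;
\item[(iii)] one of the following holds:
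\begin{enumerate}
\item[(iii)$_1$] $p\nmid m_\Gamma$;
\item[(iii)$_2$] $p\mid m_\Gamma$ and $\mu_p(\Gamma)>0$;
\item[(iii)$_3$] $\Gamma$ is finite;
\item[(iii)$_4$] $\Gamma$ is virtually infinite-cyclic and $p=2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Cases (iii)$_1$ and (iii)$_2$ both come from the next statement, in which
no prime appears.

\begin{theorem}
\label{Thm:Product}
Let $\Gamma$ be an infinite, finitely generated virtually free group, and
let $n\ge1$. Then $F_\Gamma(z)$ is rational modulo
\[
N_n=P(0)P(m)\cdots P((n-1)m),
\]
with a denominator of degree at most $\binom n2$ and a numerator of
degree less than $\binom n2$.
\end{theorem}

The denominator is explicit. As a by-product, we obtain the finer
information contained in \cite[Theorem~3]{KMPeriod}.

\begin{corollary}
\label{Cor:Denom}
Let $p\mid m$ and $\alpha\ge1$. If $\mu_p(\Gamma)\ge2$, then
$F_\Gamma(z)$ is a polynomial modulo~$p^\alpha$. If $\mu_p(\Gamma)=1$,
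then a power of $1-(-1)^{(\mu-1)/(p-1)}z$ serves as denominator
modulo~$p^\alpha$, and $F_\Gamma(z)$ is a polynomial modulo~$p^\alpha$
if, and only if, $p^\alpha\mid f_1(\Gamma)$.
\end{corollary}

\begin{remarks}
(1) For $\Gamma=\PSL_2(\Z)\cong C_2*C_3$, we have $m=6$,
$P(x)=(x+1)(x+5)$, and $F_\Gamma(z)=5+60z+1105z^2+27120z^3+\cdots$. With
$n=3$, the proof of Theorem~\ref{Thm:Product} produces
\[
F_\Gamma(z)\equiv\frac{5-180z+2545z^2}{(1-12z)(1-36z+432z^2)}
\pmod{5\cdot7\cdot11\cdot13\cdot17}.
\]

\medskip
(2) Our wording departs from that of \cite{KMPeriod} (we refer to the
arXiv version) in two details. First, the four conditions in (iii) are
called mutually exclusive there, although $\Gamma=\Z$ with $p=2$
satisfies two of them. They become exclusive if one adds ``$p\mid m$ and
$\mu_p(\Gamma)=0$'' to (iii)$_3$ and (iii)$_4$, which does not change the
meaning of (iii). Second, for $\mu_p(\Gamma)=1$, non-polynomiality is
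stated there without the necessary proviso $p^\alpha\nmid f_1(\Gamma)$.
\end{remarks}

\section{The main lemma}
\label{Sec:Lemma}

\noindent We replace $P$ by $P-t$ in \eqref{Eq:g}, where $t$ is an
indeterminate. That is, we define two series in $\Q[t][[z]]$ by
\[
G(t,z)=\sum_{\lambda\ge0}\frac{z^\lambda}{m^\lambda\,\lambda!}
\prod_{i=0}^{\lambda-1}\big(P(im)-t\big),
\qquad
F(t,z)=m\,\frac{G'(t,z)}{G(t,z)},
\]
the dash denoting differentiation with respect to $z$. By
\eqref{Eq:Count} and \eqref{Eq:g}, we have $F(0,z)=F_\Gamma(z)$.

\begin{lemma}
\label{Lem:Main}
With the above notation, the following hold.
\begin{enumerate}
\item[(i)] The coefficients of $F(t,z)$ lie in $\Z[t]$.
\item[(ii)] We have $F_\Gamma(z)\equiv P\big(zF_\Gamma(z)\big)\pmod m$,
with equality if $\mu\le1$.
\item[(iii)] For each integer $j\ge0$, the series $G_j(z)=G(P(jm),z)$ is
a polynomial over $\Z$ of degree at most $j$, with constant term $1$.
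\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=mz\frac{\partial}{\partial z}$, so that
$Dz^\lambda=\lambda m\,z^\lambda$. Comparing coefficients, we see that
$mG'=P(D)G-tG$. By the product rule, $D(GU)=G\cdot(D+zF)U$ for every
series $U$. Hence division by $G$ yields
\begin{equation}
\label{Eq:Diff}
F=(D+zF+k_1)\cdots(D+zF+k_\mu)\,1-t,
\end{equation}
where the product of operators is applied to the constant series $1$.

(i) Suppose that the coefficients of $z^0,\dots,z^{\lambda-1}$ in $F$ lie
in $\Z[t]$; for $\lambda=0$, this is vacuous. Then the coefficients of
$z^0,\dots,z^\lambda$ in $zF$ lie in $\Z[t]$, and hence so do those on the
right-hand side of \eqref{Eq:Diff}. The claim follows by induction.

(ii) Put $t=0$ in \eqref{Eq:Diff}. The operator $D$ maps $\Z[[z]]$ into
$m\Z[[z]]$, which gives the congruence. The equality for $\mu\le1$ holds
because $D1=0$.

(iii) The product $\prod_{i=0}^{\lambda-1}\big(P(im)-P(jm)\big)$ vanishes
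for $\lambda>j$. For $\lambda\le j$, it is divisible by
$\prod_{i=0}^{\lambda-1}(jm-im)=m^\lambda\,\lambda!\binom j\lambda$,
since $P$ has integer coefficients.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Product}}
\label{Sec:Product}

\noindent Since $\Gamma$ is infinite, we have $\mu\ge1$. By \eqref{Eq:P},
the integers $t_j=P(jm)$, $j\ge0$, are thus strictly increasing. Put
\[
B_n(z)=G_0(z)G_1(z)\cdots G_{n-1}(z).
\]
By Lemma~\ref{Lem:Main}(iii), this polynomial has integer coefficients,
constant term~$1$, and degree at most $\binom n2$. By
Lemma~\ref{Lem:Main}(i), we may write
\[
B_n(z)F(t,z)=\sum_{\lambda\ge0}a_\lambda(t)z^\lambda,
\qquad a_\lambda(t)\in\Z[t].
\]
For $0\le j<n$, the series
\[
B_n(z)F(t_j,z)=m\,G_j'(z)\prod_{0\le i<n,\ i\ne j}G_i(z)
\]
is a polynomial of degree less than $\binom n2$. So, for
$\lambda\ge\binom n2$, the polynomial $a_\lambda(t)$ vanishes at
$t_0,\dots,t_{n-1}$, and is therefore divisible in $\Z[t]$ by the monic
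polynomial $(t-t_0)\cdots(t-t_{n-1})$. In particular,
$N_n=t_0\cdots t_{n-1}$ divides $a_\lambda(0)$, which is the coefficient
of $z^\lambda$ in $B_n(z)F_\Gamma(z)$. \qed

\section{Proof of Theorem~\ref{Thm:Main}}
\label{Sec:Main}

\noindent (i) \emph{implies} (ii). Take $\alpha=1$.

\medskip
(ii) \emph{implies} (iii). Assume that (iii)$_1$ and (iii)$_2$ both fail.
Then $p$ divides $m$ but, by \eqref{Eq:mupP}, none of the $k_i$. By
Lemma~\ref{Lem:Main}(ii), the reduction $R\in\F_p[[z]]$ of $F_\Gamma(z)$
satisfies $R=P(zR)$. In particular, $R(0)=k_1\cdots k_\mu\ne0$. By
hypothesis, $R=A/B$ with coprime $A,B\in\F_p[z]$ and $B(0)\ne0$.

Suppose that $\mu\ge2$. The equation
\[
AB^{\mu-1}=(zA+k_1B)\cdots(zA+k_\mu B)
\]
shows that $B$ divides $(zA)^\mu$. Being coprime to $zA$, the polynomial
$B$ is constant. Thus $R$ is a non-zero polynomial, of degree $d$ say,
and $R=P(zR)$ gives $d=\mu(d+1)$, which is absurd.

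Hence $\mu\le1$. If $\mu=0$, we are in Case~(iii)$_3$. If $\mu=1$, then
$P(x)=x+k_1$, and $k_1<m$ because $p\nmid k_1$. Since
$\zeta_{m-k_1}=\zeta_{k_1}=1$, the polynomial $P$ also has the factor
$x+m-k_1$, so that $m=2k_1$. This forces $p=2$, and we are in
Case~(iii)$_4$.

\medskip
(iii) \emph{implies} (i). If $\mu\le1$, then Lemma~\ref{Lem:Main}(ii)
gives $F_\Gamma(z)=1$ or $F_\Gamma(z)=k_1/(1-z)$, and we are done.
Otherwise, $\Gamma$ is infinite and (iii)$_1$ or (iii)$_2$ holds. In
either case, $p\mid jm+k_i$ for some $i$ and $j$: in the first because $m$
is invertible modulo~$p$, in the second by \eqref{Eq:mupP}. Then
$p\mid P(jm)$ for all $j$ in some residue class modulo~$p$, so that
$p^\alpha\mid N_{p\alpha}$. Theorem~\ref{Thm:Product} with $n=p\alpha$
completes the proof. \qed

\section{Proof of Corollary~\ref{Cor:Denom}}
\label{Sec:Cor}

\noindent Here $p\mid m$ and $\mu\ge\mu_p(\Gamma)\ge1$, so that $\Gamma$
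is infinite and $p$ divides every $P(jm)$. If $\kappa\mid m$ and
$p\nmid\kappa$, then the map
$(\Z/\frac m\kappa\Z)^\times\to\F_p^\times$ is onto. The integers
$k\in\{1,\dots,m\}$ with $\gcd(k,m)=\kappa$ are therefore evenly
distributed over the non-zero classes modulo~$p$, whence
\[
P(x)\equiv x^{\mu_p(\Gamma)}
(x^{p-1}-1)^{(\mu-\mu_p(\Gamma))/(p-1)}\pmod p.
\]
Thus $P'(0)\equiv c\pmod p$, where $c=0$ if $\mu_p(\Gamma)\ge2$, and
$c=(-1)^{(\mu-1)/(p-1)}$ if $\mu_p(\Gamma)=1$.

For $i\ne j$, the integer $(P(im)-P(jm))/(im-jm)$ is congruent to $P'(0)$
modulo~$m$. The proof of Lemma~\ref{Lem:Main}(iii) hence shows that
$G_j(z)\equiv(1-cz)^j\pmod p$. Consequently,
$B_\alpha(z)^{p^{\alpha-1}}$ is congruent modulo~$p^\alpha$ to a power of
$1-cz$. Since $p^\alpha\mid N_\alpha$, this power is a denominator for
$F_\Gamma(z)$ modulo~$p^\alpha$.

Finally, Section~\ref{Sec:Product} with $n=2$ gives
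$G_1(z)F_\Gamma(z)\equiv P(0)$ modulo $P(0)P(m)$, and so
$F_\Gamma(z)\equiv P(0)/(1-cz)$ modulo $pP(0)$. If $c=\pm1$, it follows
that each $f_\lambda(\Gamma)$ is divisible by exactly the same power of
$p$ as $f_1(\Gamma)=P(0)$. This proves the last assertion. \qed

\end{document}
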